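\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Prob}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CPun}{\mathbb{CP}^1}
\newcommand{\CPdeux}{\mathbb{CP}^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Brownian paths lead holonomy germs to singularities for most foliations of the projective plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hussenot Desenonges asked whether the holonomy germs of a foliation of $\CPdeux$ can be analytically continued along Brownian paths in a transversal line. He showed that they can for a large class of Riccati foliations. We prove that the typical behaviour is the opposite one. For an open set of foliations of degree $d$, whose volume tends to $1$ as $d\to\infty$, every holonomy germ from a general line to a given algebraic curve meets a singularity in finite time, along almost every Brownian path. In each degree $d\geq2$, the same holds for an open set of foliations and an open set of lines. The proof rests on a branching mechanism which appears when Legendre's Riccati equation is perturbed.
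\end{abstract}

\section{Introduction.}

A polynomial differential equation
$$\frac{dy}{dx}=\frac{P(x,y)}{Q(x,y)}$$
defines a singular holomorphic foliation $\FF$ of $\CPdeux$. Take a path in a leaf, going from a line $L$ to an algebraic curve $C$, both transverse to the leaf at its endpoints. Lifting it to nearby leaves gives a \emph{holonomy germ} $h:(L,p)\to(C,p')$. The problem of the analytic continuation of these germs goes back to Painlev\'e. Loray \cite{L} conjectured that, between lines, they have only countably many singularities; see also \cite{Il}. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} disproved this. They also showed that a generic foliation has a germ, from a line to a well chosen curve, whose singular set contains a Cantor set.

This does not say what happens along a typical path. The following is Question 2 of \cite{Hus2}, where it is asked for germs between lines of a general foliation of $\CPdeux$.

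\paragraph{Question:} Let $\omega$ be a Brownian path in $L$ starting at $p$. Is there almost surely a finite time at which the analytic continuation of $h$ along $\omega$ fails?

\paragraph{The case of Riccati foliations.}
Consider a Riccati foliation with non-elementary monodromy, and a section whose developing map is onto. Hussenot Desenonges \cite{Hus1,Hus2} proved that holonomy germs from a fibre, or from a section, to this section can be continued forever along almost every Brownian path. This holds even when every point is a singularity, and although almost every developed geodesic ray may lead to one \cite{AH}. Continuation can fail when the developing map is not onto \cite{CDFG,Hus1}, but such examples require a very special foliation. We know of no earlier answer to the question on an open set of foliations.

\paragraph{The two main results.}
Let $\FF_d$ be the space of foliations of degree $d$. It is a Zariski open subset of a projective space, and we give it the unitarily invariant Fubini--Study volume of mass one.

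\begin{maintheorem}\label{thmA}
There is $c>0$ such that, for every large $d$, there is an open set $\mathcal U_d\subset\FF_d$ of volume at least $1-\exp(-cd^{1/4})$ with the following property. Let $\FF\in\mathcal U_d$ and let $C$ be a non invariant irreducible algebraic curve. In every pencil of lines, all but countably many lines $L$ satisfy:
\begin{itemize}
\item[$(*)$] for every holonomy germ $h:(L,p)\to(C,p')$ and almost every Brownian path $\omega$ in $L$ starting at $p$, there is $t<\infty$ such that $h$ cannot be analytically continued along $\omega([0,t])$.
\end{itemize}
\end{maintheorem}

\begin{maintheorem}\label{thmB}
For every $d\geq2$, there are a non-empty open set $\mathcal V_d\subset\FF_d$ and a non-empty open set $\mathcal L$ of lines with the following property. For $\FF\in\mathcal V_d$ and every non invariant irreducible algebraic curve $C$, in every pencil, all but countably many lines $L\in\mathcal L$ satisfy $(*)$.
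\end{maintheorem}

\begin{rem}
\begin{enumerate}
\item Some lines must be excluded, because the identity is a holonomy germ when $L=C$.
\item The conclusion is that $h$ has a true singularity as an analytic function. This is stronger than saying that it ceases to be a holonomy; the distinction is discussed in \cite{CDFG}.
\item Under $(*)$, the singular set of every germ is non-polar, hence uncountable.
\item Almost every foliation has hyperbolic singularities and no invariant algebraic curve \cite{LNS}, so both theorems concern this generic class. We do not prove that $(*)$ holds for almost every foliation of a fixed degree.
\end{enumerate}
\end{rem}

\paragraph{Perturbations of Legendre's equation.}
The vector field
$$v_0=x(1-x)\,\partial_x+\Big(\frac{x(1-x)}4-y^2\Big)\partial_y$$
defines the Riccati foliation which uniformizes the thrice punctured sphere. Theorems \ref{thmA} and \ref{thmB} will follow from a local statement.

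\begin{maintheorem}\label{thmC}
Let $\eta>0$ be small enough. Let $v$ be a holomorphic vector field on the bidisc $|x|,|y|<1/\eta$ such that
\begin{equation}\label{hyp}
|v-v_0-\eta y\,\partial_x|\leq\eta^2 .
\end{equation}
Then $v$ has a holonomy germ $k$, from a vertical line to itself, such that with positive probability a Brownian path reaches a singularity of $k$ in finite time, and $k$ has a limit there along the path.
\end{maintheorem}

The germ $k$ is the holonomy around a movable pole of the Riccati equation, and $k=\mathrm{id}$ when $\eta=0$. Let $\gamma$ be the holonomy around $x=0$. With probability bounded below, Brownian continuation turns $k$ into a word $\gamma^{j'}G\gamma^{-j}$, up to regular maps, where $j$ and $j'$ are large and independent. Conversely, a long power of $\gamma$ offers the Brownian path many chances to meet a new copy of $k$. This gives a branching process.

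The difficulty is that we have no control on the further continuation of $G$, which might cancel the singularities of the new copies. We show that it cannot cancel them for both values of a digit of $j$ or $j'$.

The description of $v_0$ as a suspension comes from \cite{CDFG,Hus1}, and Brownian windings around cusps are central in \cite{Hus2}. The switching of digits is in the spirit of the pivoting arguments for random walks \cite{Go}. The passage from a local model to random polynomials is the barrier method of \cite{NS,GW}.

\paragraph{Organisation of the paper.}
Section \ref{sec2} contains the probabilistic background. Section \ref{sec3} gives estimates for the perturbed foliation, and section \ref{sec4} constructs the two independent windings. Theorem \ref{thmC} is proved in section \ref{sec5}. In section \ref{sec6} we pass from one germ to all germs, and from positive probability to probability one. Theorems \ref{thmA} and \ref{thmB} are proved in section \ref{sec7}.

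\section{The probabilistic background.}\label{sec2}

\paragraph{Brownian motion on the space of germs.}
We identify lines with $\CPun$. Let $\GG$ be the space of germs of local biholomorphisms of $\CPun$, with the topology of analytic continuation. Its components are Riemann surfaces, on which the source and the target of a germ are local coordinates.

We run Brownian motion $(g_t)$ on a component until it leaves every compact set, and consider it up to time change. This amounts to continuing $g_0$ along a Brownian path. By conformal invariance, the target is also a Brownian path, possibly stopped. Countable sets are polar, so critical points of the continuation are almost surely never met.

The path $(g_t)$ \emph{explodes} if its source and its target both converge at the end of its life. The source then reaches a singularity in finite time. A germ $g$ \emph{explodes} if this happens with positive probability starting from $g$. It \emph{explodes in} a disc $D$ if, with positive probability, this happens with source and target staying in a compact subset of $D$.

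Let $\GG(D)$ be the set of germs with source and target in $D$. The probability of exploding in $D$ is a harmonic function on $\GG(D)$. On each component $\mathcal O$, it is therefore positive or identically zero. Since bounded martingales converge, in the second case we have:
\begin{equation}\label{NE}
\begin{minipage}{0.82\textwidth}
almost surely, a Brownian path starting in $\mathcal O$ lives at least until its source or its target leaves any given compact subset of $D$.
\end{minipage}
\end{equation}

\paragraph{The Schwarzian clock.}
Let $Sg$ be the Schwarzian derivative of $g$. For a piece of Brownian path in $\GG$, put
$$\Theta(g)=\int|Sg_t|\,dt,$$
where $t$ is the Brownian clock of the source in the coordinate used to compute $Sg$. Since $|Sg|$ is an area density, $\Theta$ is unchanged by M\"obius changes of coordinates and by $g\mapsto g^{-1}$. If $g_t=g'_t\circ g''_t$, the chain rule shows that each of $\Theta(g),\Theta(g'),\Theta(g'')$ is at most the sum of the two others.

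We use Nehari's inequality \cite{Ne}: a univalent meromorphic function on the unit disc satisfies $|Sf(z)|\leq6(1-|z|^2)^{-2}$.

\begin{lem}\label{nehari}
Let $f$ be univalent on the unit disc. Along a Brownian path which starts in $\{|z|\leq1/2\}$ and is stopped no later than its exit from this disc, $\mathbb E\,\Theta(f)\leq2$.
\end{lem}

\begin{proof}
We have $|Sf|\leq11$ on this disc, and the mean exit time is at most $1/8$.
\end{proof}

By inversion, the lemma also applies to $\{|z|\geq r\}\subset\{|z|>r/2\}$. All such sets are understood to contain $\infty$.

\section{Perturbations of the Legendre foliation.}\label{sec3}

\paragraph{Flat coordinates.}
Let $\lambda:\Hyp\to\C\setminus\{0,1\}$ be the modular function, with group $\Gamma=\Gamma(2)$, and let $\phi=\lambda(1-\lambda)/\lambda'$. For $s\in\Hyp$ and $\zeta\in\CPun\setminus\{s\}$, put
\begin{equation}\label{flat}
x=\lambda(s),\qquad y=\phi(s)\Big(\frac{\lambda''(s)}{2\lambda'(s)}+\frac1{s-\zeta}\Big)+\lambda(s)-\frac12 .
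\end{equation}
These functions are invariant under the diagonal action of $\Gamma$, and they identify the quotient with $\{x\neq0,1\}\subset\C^2$.

The function $\lambda'(s)^{1/2}(s-\zeta)$, as a function of $x$, solves
$$f''+\frac{1-x+x^2}{4x^2(1-x)^2}\,f=0 .$$
Taking its logarithmic derivative gives $dy/dx=\frac14-\frac{y^2}{x(1-x)}$. Hence $v_0=\phi(s)\partial_s$, and its leaves are $\zeta=\text{constant}$. The leaf $\zeta\in\Hyp$ has one \emph{pole}, at $s=\zeta$.

\paragraph{Conventions.}
Write $\eta=e^{-KH}$, where $K$ is a large constant and $H\to\infty$. A quantity is \emph{moderate} if it is $O(e^{CH})$ with $C$ independent of $K$. It is \emph{negligible} if it is $\eta$ times a moderate quantity. Only finitely many exponents $C$ occur. We fix $K\geq100$ so large that every product of a negligible and a moderate quantity met below tends to $0$. All estimates are uniform in $v$ satisfying \eqref{hyp}.

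The \emph{height} of $s\in\Hyp$ is the maximum of $\im As$ over $A\in PSL_2(\mathbb Z)$. Let $\Hyp_H$ be the set of points of height at most $H$. It is the complement of a family of disjoint horoballs. On $\Hyp_{3H}$, the quantities $|x|^{\pm1}$, $|1-x|^{-1}$ and $(|\phi|/\im s)^{\pm1}$ are moderate.

On the sphere above $s$ we use the round metric $\mu_s(\zeta)|d\zeta|$ and its chordal distance $d_s$, where
$$\mu_s(\zeta)=\frac{2\im s}{|\zeta-\re s|^2+(\im s)^2},\qquad d_s(\zeta,\xi)=|\zeta-\xi|\sqrt{\mu_s(\zeta)\mu_s(\xi)} .$$
This family is equivariant under $PSL_2(\mathbb R)$. For $\zeta\in\Hyp$ we have $1/\mu_s(\zeta)=\im\zeta\,\cosh d_\Hyp(s,\zeta)$, and $d_s(\zeta,s)$ is comparable to $\min(1,d_\Hyp(s,\zeta))$. For $\zeta\notin\Hyp$ we have $d_s(\zeta,s)\geq1$.

\begin{lem}\label{lift}
Let $s(t)$ be a path of moderate length in $\Hyp_{3H}$ and let $\zeta\in\CPun$. Assume that $1/d_{s(t)}(\zeta,s(t))$ and the ratios $\mu_{s(t')}(\zeta)/\mu_{s(t)}(\zeta)$, for $t\leq t'$, are moderate. Then the path lifts to a path $(s(t),\zeta(t))$ in the leaf of $v$ through $(s(0),\zeta)$, and $d_{s(t)}(\zeta(t),\zeta)$ is negligible.
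\end{lem}

\begin{proof}
Use arc length. As long as the inverse distance from $\zeta(t)$ to the pole is moderate, so are $|x|$, $|y|$ and $1/|x(1-x)|$. In a fundamental domain, the change of coordinates \eqref{flat} then has moderate derivatives. By \eqref{hyp}, the speed of $\zeta(t)$ for $\mu_{s(t)}$ is at most a negligible $\varepsilon$.

The function $l_t(\xi)=\partial_t\log\mu_{s(t)}(\xi)$ is a coordinate function on the unit sphere, so it is $1$-Lipschitz. Thus $D=d_{s(t)}(\zeta(t),\zeta)$ satisfies
$$D'\leq\big(l_t(\zeta)+D/2\big)D+\varepsilon .$$
Let $N$ bound the length and $N'$ the ratios. Gronwall's inequality gives $D\leq2NN'\varepsilon$ as long as $D\leq1/N$ and $D$ is less than half the distance from $\zeta$ to the pole. This bound is negligible, so these two conditions persist.
\end{proof}

A continuous family of such paths gives an analytic continuation of the holonomy. A homotopy with fixed endpoints through such paths does not change it. Holonomy along a fixed path is injective, by uniqueness of solutions.

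\paragraph{The germs $\gamma$ and $k$.}
Fix a large integer $h_0\geq10$, and let $s_0=ih_0$. Let $T$ be the vertical line above $s_0$, with coordinate $\zeta$. Let $W_0\subset W\subset W'$ be the discs of centre $-1$ and radii $1/6$, $1/3$, $2/3$. Choose a small closed disc $B\subset W_0\cap\Hyp$, centred on $\re\zeta=-1$, from which Brownian motion hits $\mathbb R$ before leaving $W_0$ with probability at least $0.95$.

Let $\gamma$ be the holonomy of $v$ along the segment from $s_0$ to $s_0-2$, followed by the deck transformation $(s,\zeta)\mapsto(s+2,\zeta+2)$. For fixed $j\geq1$, outside any neighbourhood of the segment $[s_0-2j,s_0]$, the map $\gamma^j$ is univalent for large $H$ and converges to $\zeta+2j$ in the spherical metric. The notation $\gamma^j$ refers to this branch unless we continue it explicitly.

For $\zeta$ near $B$, let $k$ be the holonomy along a loop based at $s_0$ which turns once around the pole $\zeta$. Write $k_\zeta$ for its germ at $\zeta$. Suppose that $\zeta$ comes down to $B$ near the line $\re\zeta=-1$, starting above the segment $[s_0-2,s_0]$. The pole then pushes this segment in front of it. So, for the right orientation of the loop, which we now fix,
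\begin{equation}\label{catch}
\text{the continuation of $\gamma$ along this path is $\gamma\circ k$.}
\end{equation}

\paragraph{The cusp $x=0$.}
For $\im s>h_0-2$, put $q=e^{i\pi s}$ and $w=s-\zeta$. Then
$$x=16q+O(q^2),\qquad y=\frac{\phi(q)}w+b(q),\qquad \phi(0)=\frac1{i\pi},\quad b(0)=0,$$
with $\phi$ and $b$ holomorphic in $q$. For $h_0$ large, $(q,w)$ is a chart for $w\in\C^*$ which extends across $q=0$. In this chart $v_0=\phi\,(\partial_w+i\pi q\partial_q)$. The leaves of $v$ therefore satisfy
\begin{equation}\label{cusp}
\frac{dq}{dw}=i\pi q+e(q,w),
\end{equation}
where $e$ is negligible when $|w|^{\pm1}$ is moderate. On the circle $|w|=1$, \eqref{hyp} gives more precisely
$$e=\frac\eta{16w}+O(\eta|q|+\eta^2).$$

Let $\Sigma=\{w=-i\}$, with coordinate $q$. Let $\tau$ be its holonomy along the circle $|w|=1$, oriented like the loop defining $k$. Near $q=0$ it is univalent, and integrating \eqref{cusp} gives
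\begin{equation}\label{tau}
\tau(q)=q\pm\frac{i\pi e^{\pi}}{8}\,\eta+O(\eta|q|+\eta^2).
\end{equation}

\begin{lem}\label{dulac}
Let $N=e^{3H}$ and $\mathcal Z=\{|\re z|<N,\ 2h_0<\im z<N\}$. There are a negligible number $a$ and a holomorphic map $\Delta:\mathcal Z\to T$ such that:
\begin{enumerate}
\item $\Delta(z)$ is the image of the point $q(z)=a+e^{i\pi(z-i)}$ of $\Sigma$ by the holonomy along a straight path from $w=-i$ to $w=s_0-z+o(1)$;
\item $\Delta(z)=z+o(1)$, and $\Delta(z+2)=\gamma(\Delta(z))$;
\item $|\tau^{-1}(a)-a|$ is comparable to $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the rectangle $|\re w|\leq2N$, $-2N\leq\im w\leq-1/2$. Let $q_*$ be the solution of \eqref{cusp} which vanishes at $-2iN$. Continue it horizontally and then upwards. Along such paths $|e^{i\pi w}|$ does not increase, so $q_*$ exists on the whole rectangle and is negligible. Put $a=q_*(-i)$.

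By Cauchy's estimate, $\partial_qe$ is negligible for $|q|\leq e^{-\pi(h_0-1)}$. For another solution $q$, the logarithmic derivative of $q-q_*$ is thus $i\pi$ up to a negligible error. The solution with value $q(z)$ at $-i$ is therefore
$$q_*(w)+\exp\big(i\pi(z+w)+o(1)\big)$$
on the part of the rectangle where $\im(z+w)\geq h_0-1/2$. By Rouch\'e's theorem, it meets $T$ at a unique point $w=s_0-z+o(1)$. This defines $\Delta(z)=s_0-w$.

Replacing $z$ by $z+2$ gives the next intersection of the same solution with $T$. The two intersections are joined by a path close to the one defining $\gamma$. This proves Items 1 and 2. Item 3 follows from \eqref{tau}.
\end{proof}

\section{Two independent windings.}\label{sec4}

Let $U=\{|\zeta|>5h_0\}$.

\begin{pro}\label{wind}
There is $c_0>0$ with the following property. Let $J\subset\mathbb N$ be finite and non-empty, let $M_0>0$, and let $H$ be large enough. For every $\zeta\in B$, Brownian motion $(g_t)$ starting at $k_\zeta$ has a stopping time $\mathsf t$, and an event $\mathcal E$ determined by that time on which $g_t\in\GG(W)$ for all $t\leq\mathsf t$, such that:
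\begin{enumerate}
\item with probability at least $c_0$, $\mathcal E$ occurs and $\Theta\geq M_0$ on $[0,\mathsf t]$;
\item the law of $g_{\mathsf t}$ on $\mathcal E$ dominates $c_0$ times the law of a random germ
$$X\circ\gamma^{j'}\circ G\circ\gamma^{-j}\circ X^{-1}.$$
Here $X:U\to W$ is univalent, the source and target of the germ $G$ have modulus at least $H/3$, and $(j,j')$ is uniform on $J\times J$ and independent of $(X,G)$.
\end{enumerate}
\end{pro}

The rest of this section proves the proposition.

\paragraph{Following the pole.}
For its length metric, $\Hyp_{2H}$ is a complete CAT(0) space. Its geodesics are $C^1$ and made of hyperbolic geodesic arcs and horocyclic arcs \cite[II.11.27--28]{BH}. Let $\ell_z$ be the geodesic of this space from $z$ to $s_0$. It depends continuously on $z$, and its curvature is at most $1$.

For fixed $\zeta$, the function $f(s)=1/\mu_s(\zeta)$ has Hessian equal to $f$ times the metric, and $|\nabla f|\leq f$. Hence
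\begin{equation}\label{convex}
1/\mu_s(\zeta)\ \text{ is a convex function along }\ell_z .
\end{equation}
In particular, along $\ell_z$ the hyperbolic distance to $z$ increases and the distance to $s_0$ decreases.

Let $\Omega$ be the set of $z\in W_0$ of height less than $H+1$ such that $\ell_z$ has length less than $e^H$. Choose $\rho$, with $1/\rho$ moderate, such that $\rho|\phi|\leq e^{-H}\im s$ on $\Hyp_{3H}$.

For $z\in\Omega$, the path $\ell_z$ crosses the circle of centre $z$ and radius $\rho|\phi(z)|$ once. The crossing point is not directly below $z$, since it is closer to $s_0$ than $z$ is. So its argument seen from $z$ has a continuous determination $\alpha(z)\in(-\pi/2,3\pi/2)$. Fix also a continuous determination of $\arg\phi$ on $\Hyp$. It is moderate on $\Omega$. Indeed, $\log(|\phi|/\im s)=O(H)$ on $\Hyp_{3H}$, so the harmonic function $\log|\phi|$ has hyperbolic gradient $O(H)$ along $\ell_z$.

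Consider the path which starts at $z+\rho\phi(z)$, turns on the circle by the angle $\alpha(z)-\arg\phi(z)$, and then follows $\ell_z$. Consider also the same path with one more turn, oriented like $k$. By lemma \ref{lift} and \eqref{convex}, both lift to the leaf of $v$ through the point $(z+\rho\phi(z),z)$. Their endpoints $X_0(z),X_1(z)\in T$ are holomorphic in $z$, and are equal to $z+o(1)$.

Going backwards along the first path and forwards along the second gives a holonomy germ $g(z)$, from $X_0(z)$ to $X_1(z)$. The map $g:\Omega\to\GG(W)$ is holomorphic, and $g(z)=k_{X_0(z)}$ near $B$. So $g$ sends a Brownian path $z_t$ starting at $X_0^{-1}(\zeta)$ to a Brownian path starting at $k_\zeta$.

\paragraph{Reaching a cusp.}
Stop $z_t$ when its height reaches $H$. We make three observations.

Firstly, the path stays in $W_0$ with probability at least $0.9$.

Secondly, the horoball reached lies above $x=0$ with probability $1/3+o(1)$. Indeed, any limit of this harmonic measure is a bounded harmonic function on the thrice punctured sphere, hence a constant, and the three cusps are permuted by $PSL_2(\mathbb Z)$.

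Thirdly, $\ell_{z_t}$ has length less than $e^H$ at all times, with probability $1-o(1)$. To see this, cut the path at its successive exits from hyperbolic balls of radius $1/2$. The corresponding chords lie in $\Hyp_{2H}$. Every point of $\Hyp_H$ is within distance $\log H+O(1)$ of the boundary, which is thus hit in the next $O(\log H)$ steps with probability at least $H^{-O(1)}$. So there are fewer than $e^{H/2}$ steps with probability $1-o(1)$.

Consequently, with probability at least $1/5$, the path stays in $\Omega$ and stops at a point $z_e$ of a horoball above $x=0$.

\paragraph{Changing charts.}
Choose $A\in\Gamma$ sending $\infty$ to the centre of this horoball. Apply $A^{-1}$ to the picture, so that $\im z_e=H$ and the path $\ell=\ell_{z_e}$ now ends at $A^{-1}s_0$. Let $s_1$ be the first point of $\ell$ with imaginary part $h_0$. Composing $A$ with a translation, we may assume $|\re s_1|\leq1$. Then $|\re z_e|\leq3He^H$.

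At $s_1$, the path $\ell$ follows a hyperbolic geodesic coming from height at least $H$, so it points almost vertically downwards. By the formula for $\mu_s$, the function $1/\mu_s(\zeta)$ is increasing at $s_1$ whenever $|\zeta-\re s_1|\geq2h_0$. By \eqref{convex}, it keeps increasing along the rest of $\ell$. This has two consequences.

The first is that $|A^{-1}s_0|\leq2h_0+1$, since the distance to this point decreases along $\ell$. Write
$$A(\zeta)=A(\infty)-\frac1{n^2(\zeta-\zeta_0)}$$
with $n$ a non-zero integer. As $|s_0-A(\infty)|\geq1$, we get $|\zeta_0|\leq2h_0+2$. Hence $A(U)$ lies within $1/20$ of $A(\infty)$, which is within $1/H$ of $W_0$.

The second is that lemma \ref{lift} applies, for all $\zeta\in U$, to the segment $[s_0,s_1]$ followed by the rest of $\ell$. Its holonomy, followed by $A$, is a univalent map $X=A+o(1)$ from $U$ to $W$.

Now take the paths defining $X_0$ and $X_1$ up to $s_1$, followed by $[s_1,s_0]$. They lie in the chart $(q,w)$, in a region where $1/|q|$ is moderate. In that region \eqref{cusp} says that $d\log q/dw-i\pi$ is negligible. So the leaf continues, with $q=\exp(i\pi(z_e+w)+o(1))$, along every path of moderate length on which $h_0-1\leq\im(z_e+w)\leq3H$ and $1/|w|$ is moderate.

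We can therefore deform the two paths in the leaf, so that each goes to $\Sigma$ and then follows the path of lemma \ref{dulac}. They differ by one turn around $w=0$. This gives $X_0=X\Delta(z)$ and $X_1=X\Delta(z')$, where $z,z'=z_e+o(1)$ and
\begin{equation}\label{curve}
q(z')=\tau(q(z)).
\end{equation}

The part of the curve \eqref{curve} which lies in $\mathcal Z\times\mathcal Z$, with both imaginary parts greater than $H/3+1$, thus parametrizes a continuation
$$X\Delta(z)\longmapsto X\Delta(z')$$
of our germ in $\GG(W)$. Equation \eqref{curve} is invariant under $(z,z')\mapsto(z+2j,z'+2j')$.

\paragraph{Three moves in the cusp.}
Let $H_\eta=\frac1\pi\log\frac1\eta=KH/\pi$. We continue the Brownian motion on the curve \eqref{curve}, and we require three successive events. Here $c$ denotes positive constants independent of $H$, $J$ and $M_0$.

\emph{First move.} The point $z$ leaves the rectangle $|\re(z-z_e)|<H$, $H/2<\im z<2H$ through its upper side. In this rectangle $z'=z+o(1)$, and $z'-z$ is a $2$-periodic function of $z$. The exit density is at least $c/H$ on the middle half of the side.

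\emph{Second move.} The height $\im z'$ reaches $H_\eta+2H$ before $H$, and neither $z$ nor $z'$ moves by more than $H^3$ in the meantime. The first condition has probability $(H+o(1))/(H_\eta+H)\geq c$. While $\im z'\geq H$ we have $\im z\geq H-1$. A planar Brownian path moves by $H^3$ before going down by $2H$ with probability $O(H^{-2})$. So this move has probability at least $c$. Its law is equivariant under $(z,z')\mapsto(z+2,z'+2)$.

\emph{Third move.} The point $z'$ leaves, through the upper side, the square of side $2H$ centred at its current position. In this square $|e^{i\pi z'}|\leq\eta e^{-\pi H}$. By Item 3 of lemma \ref{dulac}, $z$ is a univalent function of $e^{i\pi z'}$ on a disc of radius $c\eta$ around $0$. In particular $z$ is a $2$-periodic function of $z'$, and it moves by $o(1)$. Again the exit density is at least $c/H$ on the middle half of the side.

Let $\mathcal E$ be the event that all our requirements are met, and let $\mathsf t$ be the end of the third move. By the two density bounds, the law of the final point on $\mathcal E$ dominates $c$ times the law of
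$$(z+2n,\ z'+2n+2n'),$$
where $n,n'$ are independent, uniform on $\{1,\dots,\lfloor H/4\rfloor\}$, and independent of $(X,z,z')$.

For large $H$, the law of $(n,n+n')$ dominates half the law of the sum of two independent vectors, one uniform on a slightly smaller parallelogram and the other uniform on $J\times J$. Absorb the first vector into $(z,z')$, and let $G$ be the germ $\Delta(z)\mapsto\Delta(z')$. Since $\Delta(z+2j)=\gamma^j\Delta(z)$, this proves Item 2.

For Item 1, we compute Schwarzian derivatives with respect to $z'$ during the third move. The target $X\Delta(z')$ is univalent on a disc of radius $H$ around $z'$. By Nehari's inequality, its Schwarzian derivative is $o(1)$. The source is a univalent function of $e^{i\pi z'}$ on a disc of radius $c\eta$. By the same inequality, its Schwarzian derivative is $\pi^2/2+o(1)$. So $\Theta$ is at least the duration of the third move, which exceeds $M_0$ with probability $1-o(1)$. \qed

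\section{Proof of theorem \ref{thmC}.}\label{sec5}

We prove the following more precise statement:
\begin{equation}\label{goal}
\text{for large $H$, the germs $k_\zeta$, $\zeta\in B$, explode in $W'$.}
\end{equation}
Assume the contrary. Then \eqref{NE} holds on the component $\mathcal O$ of $\GG(W')$ containing these germs. Let $\Theta_W$ be the Schwarzian clock run until the source or the target leaves $W$. It is almost surely finite.

Put $p_0=c_0/2$ and consider the assertion
$$\mathcal H(M):\qquad\Prob_{k_\zeta}(\Theta_W\geq M)\geq p_0\quad\text{for all }\zeta\in B .$$
We will show that it holds for arbitrarily large $M$, which is a contradiction.

Let $R=100h_0$, $r_i=10h_0R^i$ and $U_i=\{|\zeta|\geq r_i\}$.

\begin{lem}\label{trial}
There is $c_1>0$ with the following property. Fix $i\geq1$ and put $n=R^i$. Let $H$ be large, and assume $\mathcal H(M)$ for some $M\geq16/p_0$. Then a Brownian path $\omega$ starting on $\partial U_i$ has a stopping time $\mathsf t$ such that:
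\begin{enumerate}
\item $\gamma^n$ can be continued along $\omega([0,\mathsf t])$, with source and target in the interior of $U_{i-1}$;
\item along this path, $\Theta(\gamma^n)\geq M/2$ with probability at least $c_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Run $\omega$ until it hits the union of the $1$-neighbourhood of $[s_0-2n,s_0]$ and of the discs of radius $2r_{i-1}=n/5$ centred at $0$ and $-2n$. By scaling, with probability at least $c>0$, independent of $i$, it arrives on the line $\im\zeta=h_0+1$ with real part in $[-3n/2,-n/2]$.

With probability at least $c$, it then follows a thin corridor of bounded length. This corridor goes horizontally to a line $\re\zeta=-1-2l$, with $l$ an integer, and then down to a small disc inside $B-2l$. If either requirement fails, we stop $\omega$ at that moment.

In the corridor, write $\gamma^n=\gamma^{n-l-1}\circ\gamma\circ\gamma^l$. Only the middle factor crosses its segment. By \eqref{catch}, the germ obtained is
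$$\gamma^{n-l}\circ k\circ\gamma^l ,$$
with the source of $k$ in $B$. The maps $\gamma^{n-l}$ and $\gamma^{-l}$ are univalent on $W'$.

Continue until the source or the target of $k$ leaves $W$, which is possible by \eqref{NE}. Item 1 holds throughout. By lemma \ref{nehari}, the total clock of the two outer factors has mean at most $4$. So Item 2 holds with probability at least $c^2(p_0-8/M)\geq c^2p_0/2$.
\end{proof}

Choose $m$ such that a binomial variable with parameters $(m,c_1/2)$ is at least $13$ with probability at least $0.9$. Put
$$J=\Big\{\sum_{i=1}^m\epsilon_iR^i\ ;\ \epsilon_i\in\{0,1\}\Big\},\qquad M_0=\max\big(16/p_0,\ 20(m+1)\big).$$
These choices do not depend on $H$. Take $H$ so large that proposition \ref{wind} holds, that lemma \ref{trial} holds for $i\leq m$, and that $H/3>2r_m$. Item 1 of the proposition gives $\mathcal H(M_0)$. It remains to prove the next lemma.

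\begin{lem}\label{double}
If $M\geq M_0$, then $\mathcal H(M)$ implies $\mathcal H(2M)$.
\end{lem}

\begin{proof}
Condition on the pair $(X,G)$ of proposition \ref{wind}, and put $f=\gamma^{j'}G\gamma^{-j}$. Almost surely, $XfX^{-1}$ belongs to $\mathcal O$ for all $(j,j')\in J\times J$. Run Brownian motion $f_t$ from $f$ until its source or its target reaches $\partial U_0$. During this time, $Xf_tX^{-1}$ is a Brownian path in $\GG(W)$.

We will show that its clock is at least $2M$ with probability at least $0.6$, when $(j,j')$ is uniform. By the Markov property, this gives $\mathcal H(2M)$, since $0.6\,c_0\geq p_0$.

\emph{Revealing the digits.}
Fix $j$, and let $\epsilon_1,\dots,\epsilon_m$ be the digits of $j'$. We build the path in stages. First run Brownian motion from $G\gamma^{-j}$ until the target reaches $\partial U_m$. Then perform stages $i=m,m-1,\dots,1$ as follows.

At the beginning of stage $i$, we have a germ $f^0$ with target on $\partial U_i$. Put $f^1=\gamma^{R^i}f^0$. Reveal $\epsilon_i$, and run Brownian motion from $f^{\epsilon_i}$ until the target reaches $\partial U_{i-1}$. Let $\Theta_i$ be the clock of this stage. The whole construction stops if the source reaches $\partial U_0$.

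During stage $i$, the factor not yet revealed is $\gamma^{j'_i}$, with $j'_i=\sum_{l<i}\epsilon_lR^l$. It is the identity if $i=1$. If $i\geq2$, it is univalent on $\{|\zeta|>r_{i-1}/2\}$ and maps this disc into the interior of $U_0$. The same is true of $\gamma^{j'}$ on $\{|\zeta|>r_m/2\}$, before stage $m$. Composing with these factors therefore gives exactly the path $f_t$. Its target reaches $\partial U_0$ at the end of stage $1$, and not before. The digit $\epsilon_i$ is independent of everything that happens before stage $i$.

\emph{One of the two digits succeeds.}
Call stage $i$ \emph{good} if $\Theta_i\geq M/4$, or if the source has reached $\partial U_0$ by the end of that stage, possibly during an earlier one. We claim that, given the past, stage $i$ is good with probability at least $c_1/2$.

We may assume that the construction has not stopped. Let $\omega$ be the target of a Brownian path $f^0_t$ starting at $f^0$, prolonged as a Brownian path if necessary. Let $\mathsf t$ be given by lemma \ref{trial}, and stop at $\mathsf t$ or when the source reaches $\partial U_0$, whichever comes first.

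Up to this time, $f^0_t$ is defined, by \eqref{NE}. Indeed, $Xf^0_tX^{-1}$ is the path for the value of $j'$ whose remaining digits vanish, so it lies in $\mathcal O$. Continuing $\gamma^{R^i}$ along $\omega$, we see that $f^1_t=\gamma^{R^i}\circ f^0_t$ is a Brownian path starting at $f^1$, with the same source. Neither target has reached $\partial U_{i-1}$. We have thus coupled initial pieces of stage $i$ for the two values of $\epsilon_i$.

Consider the event $\Theta(\gamma^{R^i})\geq M/2$ of lemma \ref{trial}. If the common source reaches $\partial U_0$ by time $\mathsf t$, the stage is good for both values. Otherwise
$$\Theta(f^0)+\Theta(f^1)\geq\Theta(\gamma^{R^i})\geq M/2,$$
and the stage is good for at least one value. So the two probabilities add up to at least $c_1$, which proves the claim.

\emph{Conclusion.}
By the claim and the choice of $m$, at least $13$ stages are good with probability at least $0.9$. Suppose that the target of $f_t$ reaches $\partial U_0$ no later than its source. Then every good stage $i\geq2$ has $\Theta_i\geq M/4$, and so $\sum\Theta_i\geq3M$.

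The clock of $Xf_tX^{-1}$ is at least $\sum\Theta_i$, minus the clocks of $X$ at the source and of $X\gamma^{j'_i}$ at the target in each stage. By lemma \ref{nehari}, the amount subtracted has mean at most $2(m+1)$. So it exceeds $M$ with probability at most $0.1$.

Hence the probability that the target arrives no later than the source, and that the clock is less than $2M$, is at most $0.2$. The same argument applies to $f^{-1}=\gamma^jG^{-1}\gamma^{-j'}$, revealing the digits of $j$. It bounds by $0.2$ the probability that the source arrives first and that the clock is less than $2M$.
\end{proof}

This proves \eqref{goal}, and theorem \ref{thmC}. \qed

\section{From one germ to all germs.}\label{sec6}

Suppose that a line $L$ has a simple tangency with $\FF$ at a regular point. Near this point, each local leaf meets $L$ twice, which defines an involution $\sigma$ of $L$. We call $L$ \emph{explosive} if it has a simple tangency whose involution explodes.

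\begin{pro}\label{line}
There is an open set $\mathcal L\neq\varnothing$ of lines such that, for small $\eta$ and every $v$ satisfying \eqref{hyp}, all the lines of $\mathcal L$ are explosive.
\end{pro}

\begin{proof}
We first work with $v_0$ and the line $y=\alpha x$, for a large fixed $\alpha>0$. In the cusp, use the coordinates
$$\xi=i\pi(s+1)+\log(16\alpha),\qquad\Xi=i\pi(\zeta+1)+\log(16\alpha).$$
The pole of the leaf $\Xi$ is at $\xi=\Xi$. Since $w=\phi(q)/(\alpha x-b(q))$ on the line, its equation on the half-plane $\re\xi\leq1$ is
$$\Xi=\xi+e^{-\xi}\big(1+O(1/\alpha)\big).$$

The function $\xi+e^{-\xi}$ has a simple critical point at $0$, with critical value $1$. Its involution exchanges the points
$$\xi_\pm=-\log\frac\theta{\sin\theta}\pm i\theta,\qquad0<\theta<\pi,$$
at which it takes the real value $\re\xi_\pm+\theta\cot\theta$. As $\theta$ increases, this value decreases from $1$ to $-\infty$. The pole crosses the segment $[\xi_-,\xi_+]$ exactly once, at $\theta=\pi/2$. For large $|\Xi|$, the two points are $-\log\Xi+o(1)$, for two consecutive determinations of the logarithm, and the pole is far from the segment. For large $\alpha$, the error term changes none of this.

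Move $\Xi$ to the left in this way, and then along a half-circle centred at $0$ which ends at the value corresponding to the centre of $B$. The radius is $\log(16\alpha)+O(1)$, and $\zeta$ stays in $\Hyp$. We obtain a continuous family of leafwise paths, avoiding the pole, which starts with the short path defining $\sigma$.

The last path joins two points $s_\pm$ of imaginary part greater than $h_0$. It differs from the straight segment by one turn around the pole. So it is homotopic to $[s_-,s_0]$, followed by the loop defining $k^{\pm1}$, followed by $[s_0,s_+]$. The holonomies $Y_\pm$ from $T$ to the line along the segments $[s_0,s_\pm]$ are univalent on a neighbourhood of $\overline{W'}$, since they are given by $-\log\Xi+o(1)$.

All these paths form compact families in the regular part of the foliation. They persist for small $\eta$ and for nearby lines. Thus $\sigma$ can be continued to $Y_+\circ k^{\pm1}\circ Y_-^{-1}$, which explodes by \eqref{goal}.
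\end{proof}

\begin{pro}\label{zeroone}
Let $\FF$ be a foliation of $\CPdeux$ and $C$ a non invariant irreducible algebraic curve. In every pencil, all but countably many explosive lines satisfy $(*)$.
\end{pro}

\begin{proof}
Write the pencil as $L_t=\{y=t\}$, with centre $O$, and use $x$ as a coordinate on every line. We discard the line at infinity, and the line tangent to $\FF$ at $O$ if $O$ is a regular point.

\emph{The holonomy to a nearby line explodes.}
Fix an explosive line $L_t$. Let $\mathcal T\subset L_t$ be the finite set made of $O$, the tangencies and the singular points. Let $\varepsilon=|t'-t|$ be small. The slope $dx/dy$ is bounded by a negative power of the distance to $\mathcal T$. So, for some $\nu>0$, sliding along the leaves defines a single-valued, locally univalent map $\psi:L_t\to L_{t'}$ outside the $\varepsilon^\nu$-neighbourhood of $\mathcal T$. It tends to the identity on $L_t\setminus\mathcal T$ as $t'\to t$.

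We claim that there is $c(t)>0$ such that Brownian motion starting at a germ of $\psi$ explodes with probability at least $c(t)-o(1)$. Here $o(1)$ is uniform for sources in a compact subset of $L_t\setminus\mathcal T$.

Near the given tangency, the Morse lemma gives a first integral $\kappa(y)+\xi(x,y)^2$, with $\kappa'(t)\neq0$. The graph of $\psi$ thus continues as the conic
$$\xi'^2-\xi^2=\kappa(t)-\kappa(t').$$
For a small fixed $r$, this conic contains the annulus $|\kappa(t)-\kappa(t')|/r\leq|u|\leq r$, where $u=\xi+\xi'$. On the outer circle the germ is $\psi$. On the inner circle it is $\psi\circ\sigma$, with source in a fixed compact annulus around the tangency.

Starting from $|u|=r/2$, Brownian motion reaches the inner circle before the outer one with probability comparable to $1/\log(1/\varepsilon)$. Starting from the outer circle, it hits the $\varepsilon^\nu$-neighbourhood of another point of $\mathcal T$ before returning to $|u|=r/2$ with probability $O(1/\log(1/\varepsilon))$. Repeating these excursions, it reaches the inner circle with probability bounded below.

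The target of a Brownian continuation of $\sigma$ almost surely avoids $\mathcal T$, and so does its limit. Hence there is $r'>0$ such that, with probability bounded below on the compact annulus, $\sigma$ explodes with its target staying at distance at least $r'$ from $\mathcal T$. On this event $\psi\circ\sigma$ explodes. This proves the claim.

\emph{Two nearby lines cannot both fail $(*)$.}
Assume that uncountably many explosive lines of the pencil fail $(*)$. Every holonomy germ to $C$ is the restriction of a first integral $F$, defined on a flow box and with values in $C$. These first integrals can be taken from a countable family. The probability of continuing forever is harmonic in the starting point, so we can take the starting point on a plaque from a countable family.

We thus obtain one $F$, one plaque cutting $L_t$ transversally at a point $x_t$, constants $\beta,c\in(0,1)$, and uncountably many $t$ for which
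$$c(t)\geq c\qquad\text{and}\qquad\Prob_{x_t}(A_t)\geq\beta .$$
Here $A_t$ is the set of paths along which $F|_{L_t}$ can be continued forever.

Put $\delta=c\beta/10$. Cylinder events defined by rational times and rational discs generate a countable algebra, which is dense for every Wiener measure. So there is one event $E$ of this algebra such that $\Prob_{x_t}(A_t\triangle E)<\delta$ for uncountably many of our $t$. Choose one of these $t$ which is a limit of others $t'$.

Let $\omega$ be a Brownian path in $L_t$ starting at $x_t$. Let $\omega'$ be its image under the continuation of $\psi$, run with its own clock and prolonged independently if that clock is finite. It is a Brownian path in $L_{t'}$ starting at $x_{t'}$. As $t'\to t$, the two paths become uniformly close on bounded time intervals, in probability. Hence $\Prob(\omega\in E,\ \omega'\notin E)\to0$. By the claim and the Markov property at the last time involved in $E$,
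$$\Prob(\omega\in E\text{ and $\psi$ explodes along }\omega)\geq c(\beta-\delta)-o(1).$$

On the other hand, suppose that $\omega\in A_t$ and $\omega'\in A_{t'}$. Almost surely, the continuations of $F$ meet no critical point. So
$$\psi=(F|_{L_{t'}})^{-1}\circ F|_{L_t}$$
can be continued through any time at which its source and target converge, and it does not explode. The probability above is therefore at most $2\delta+o(1)$. This contradicts $c(\beta-\delta)>2\delta$.
\end{proof}

\section{Proof of theorems \ref{thmA} and \ref{thmB}.}\label{sec7}

Fix a small $\eta$, and let $v_*=v_0+\eta y\partial_x$.

\paragraph{Proof of theorem \ref{thmB}.}
Foliations of degree $d$ are given by vector fields
$$(P_1+xP_0)\partial_x+(P_2+yP_0)\partial_y,$$
with $\deg P_1,\deg P_2\leq d$ and $P_0$ homogeneous of degree $d$. For $d\geq2$, the field $v_*$ has this form, and all nearby fields of this form satisfy \eqref{hyp}. Those with isolated singularities in $\CPdeux$ define a non-empty open set $\mathcal V_d\subset\FF_d$. We conclude by propositions \ref{line} and \ref{zeroone}. \qed

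\paragraph{Proof of theorem \ref{thmA}.}
By proposition \ref{zeroone}, it is enough to find $\mathcal U_d$ on which every line is explosive. Make an affine change of coordinates in proposition \ref{line}, and keep the name $v_*$. We get a ball $\mathbb B\subset\C^2$ centred at $0$, and $\varepsilon>0$, such that:
\begin{equation}\label{model}
\begin{minipage}{0.82\textwidth}
if $\sup_{\mathbb B}|v-v_*|<\varepsilon$, every line $y=a+bx$ with $|a|,|b|<\varepsilon$ is explosive for $v$.
\end{minipage}
\end{equation}

Let $V=(V_0,V_1,V_2)$ be a random homogeneous vector field on $\C^3$, with
$$V_i=\sum_{|\beta|=d}a_{i,\beta}\binom d\beta^{1/2}z^\beta,$$
where the $a_{i,\beta}$ are independent standard complex Gaussian variables. Its law is unitarily invariant. Homogeneous fields modulo multiples of the radial field form an irreducible representation of $U(3)$. So the foliation defined by $V$ is distributed according to the Fubini--Study volume.

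For a unitary frame $e=(e_0,e_1,e_2)$, use the chart
$$(x,y)\longmapsto e_0+(xe_1+ye_2)/\sqrt d .$$
Let $V^e_i$ be the components of $V$ in this frame. In the chart, the foliation is defined by
$$v_e=\big(V^e_1-xV^e_0/\sqrt d\big)\partial_x+\big(V^e_2-yV^e_0/\sqrt d\big)\partial_y .$$
The law of $v_e$ does not depend on $e$. As $d\to\infty$, it converges, for uniform convergence on $\mathbb B$, to that of two independent series $\sum a_{jl}x^jy^l/\sqrt{j!\,l!}$. The support of this limit contains every polynomial field. Hence, for large $d$,
\begin{equation}\label{barrier}
\Prob\big(\sup\nolimits_{\mathbb B}|v_e-v_*|<\varepsilon/4\big)\geq c>0 .
\end{equation}

Consider the line $z_2=0$. For integers $0\leq l\leq d^{1/4}/2$, define $\theta_l\in(0,\pi/2)$ by $\sin^2\theta_l=\frac14+ld^{-1/4}$. Let $v_l$ be the field associated with the frame
$$(\cos\theta_l,\sin\theta_l,0),\qquad(-\sin\theta_l,\cos\theta_l,0),\qquad(0,0,1).$$
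Let $\widetilde v_l$ be obtained by keeping only the monomials of $V$ with $|\beta_1-d\sin^2\theta_l|<d^{3/4}/2$. These sets of monomials are disjoint, so the $\widetilde v_l$ are independent.

At a point $z$ of the $l$-th chart above $2\mathbb B$, the quantity $|z|^{2d}$ is bounded, and $|z_1|^2/|z|^2=\sin^2\theta_l+O(d^{-1/2})$. The variance of the discarded part of $V_i(z)$ is $|z|^{2d}$ times a binomial tail. By Hoeffding's inequality, it is $O(e^{-c\sqrt d})$. The mean value inequality and Markov's inequality then give
$$\Prob\big(\sup\nolimits_{\mathbb B}|v_l-\widetilde v_l|\geq\varepsilon/4\big)=O(e^{-c\sqrt d}).$$

Together with \eqref{barrier}, this shows that the independent events $\sup_{\mathbb B}|\widetilde v_l-v_*|<\varepsilon/2$ have probabilities bounded below. Therefore, with probability at least $1-\exp(-cd^{1/4})$, some $v_l$ satisfies the hypothesis of \eqref{model}. This is an open condition on $V$. It implies that all lines within distance $cd^{-1/2}$ of $z_2=0$, in the dual plane, are explosive.

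By unitary invariance, the same holds around any given line. The dual plane is covered by $O(d^2)$ balls of radius $cd^{-1/2}$. Intersecting the corresponding open events, and decreasing $c$, we obtain an open set $\mathcal U_d\subset\FF_d$ of volume at least $1-\exp(-cd^{1/4})$ on which every line is explosive. \qed

\begin{thebibliography}{CDFG}

\bibitem[AH]{AH} S. Alvarez, N. Hussenot, Singularities for analytic continuations of holonomy germs of Riccati foliations, \emph{Ann. Inst. Fourier} 66 (2016), 331--376.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CDFG]{CDFG} G. Calsamiglia, B. Deroin, S. Frankel, A. Guillot, Singular sets of holonomy maps for algebraic foliations, \emph{J. Eur. Math. Soc.} 15 (2013), 1067--1099.

\bibitem[GW]{GW} D. Gayet, J.-Y. Welschinger, Lower estimates for the expected Betti numbers of random real hypersurfaces, \emph{J. London Math. Soc.} 90 (2014), 105--120.

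\bibitem[Go]{Go} S. Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunisian J. Math.} 4 (2022), 635--671.

\bibitem[Hus1]{Hus1} N. Hussenot Desenonges, Analytic continuation of holonomy germs of Riccati foliations along Brownian paths, \emph{Ergodic Theory Dynam. Systems} 37 (2017), 1887--1914.

\bibitem[Hus2]{Hus2} N. Hussenot Desenonges, On the dynamics of Riccati foliations with nonparabolic monodromy representations, \emph{Conform. Geom. Dyn.} 23 (2019), 164--188; arXiv:1604.06689.

\bibitem[Il]{Il} Yu. Ilyashenko, Some open problems in real and complex dynamical systems, \emph{Nonlinearity} 21 (2008), T101--T107.

\bibitem[LNS]{LNS} A. Lins Neto, M. Soares, Algebraic solutions of one-dimensional foliations, \emph{J. Differential Geom.} 43 (1996), 652--673.

\bibitem[L]{L} F. Loray, Sur les th\'eor\`emes I et II de Painlev\'e, \emph{Contemp. Math.} 389 (2005), 165--190.

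\bibitem[NS]{NS} F. Nazarov, M. Sodin, On the number of nodal domains of random spherical harmonics, \emph{Amer. J. Math.} 131 (2009), 1337--1357.

\bibitem[Ne]{Ne} Z. Nehari, The Schwarzian derivative and schlicht functions, \emph{Bull. Amer. Math. Soc.} 55 (1949), 545--551.

\end{thebibliography}

\end{document}
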